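\documentclass[a4paper,UKenglish,numberwithinsect]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Nom}{\mathsf{Nom}}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Powf}{\mathcal{P}_{\mathsf f}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Hom}{\mathsf{hom}}
\newcommand{\colim}{\operatorname*{\mathsf{colim}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\step}[1]{\par\smallskip\noindent\textsf{\bfseries #1.}~}

\title{Nominal Sets Are Monadic Over Supported Sets For Every Monoid}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Categorical semantics}
\keywords{Nominal sets, supported sets, monadicity, oligomorphic groups}

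\begin{document}
\maketitle

\begin{abstract}
Wißmann proved that the nominal sets for a monoid $M$ of maps on a set $A$ of atoms are monadic over supported sets, provided that $M$ is fungible and admits least supports. We remove both hypotheses: for every $A$ and every $M$, there is a monadic functor from nominal $M$-sets to supported sets over the same atoms. For countable $A$, the monad can be chosen finitary if and only if the category of nominal $M$-sets is locally finitely presentable. In general, the functor has to change underlying sets. For an oligomorphic group, it can keep them if and only if the group is G-finite, as is the case for bit-vector atoms. We also characterize, among all monoids, those for which the canonical forgetful functor is monadic. For groups, it suffices that this functor has a left adjoint. For monoids, even least supports do not suffice.
\end{abstract}

\section{Introduction}
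Nominal sets model data that mention finitely many names, or \emph{atoms}, on which a group of renamings acts. Gabbay and Pitts~\cite{GP99} brought them into computer science for syntax with binders, and they have since become a standard setting for automata over infinite alphabets~\cite{BKL14}. The admissible renamings are a parameter of the theory. One may take all permutations, the automorphisms of a structure on the atoms~\cite{BKL14}, or maps that are not invertible~\cite{GH08}. In general, every monoid $M$ of maps on a set $A$ yields a category $\Nom(M)$ of nominal $M$-sets, which is a topos of continuous monoid actions in the sense of Rogers~\cite{Rogers}.

To present nominal sets by generators and equations, one would like them to be the algebras for a monad on some simpler category. Already for the equality symmetry, the obvious functors to sets and to families of sets are not monadic~\cite{KPV10,W23}. Wißmann~\cite{W23} found a base category that works. Its objects are \emph{supported sets}, in which every element is labelled with a finite set of atoms. He proved that the forgetful functor $U\colon\Nom(M)\to\Supp(A)$ is monadic whenever $M$ is \emph{fungible} and \emph{admits least supports}. For the equality symmetry, the left adjoint of $U$ also appears in work of Milius and Urbat~\cite[App.~B.6]{MU19}. More recently, Lenke, Milius, and Urbat~\cite{LMU26} identified supported sets with intersection-preserving presheaves. We know of no weakening of the two hypotheses in the literature. They exclude natural examples, such as vectors over a finite field, the rationals with betweenness, and the strictly increasing maps on $\N$.

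The present paper shows that monadicity over supported sets needs no hypothesis at all, and it determines when the monadic functor can be chosen with additional properties:
\begin{enumerate}
\item For every set $A$ and every monoid $M\le A^A$, the category $\Nom(M)$ is monadic over $\Supp(A)$ (Theorem~\ref{thmAll}).
\item For countable $A$, the monad can be chosen finitary iff $\Nom(M)$ is locally finitely presentable (Theorem~\ref{thmFinitary}).
\item The functor $U$ itself is monadic iff $M$ is \emph{weakly fungible} and \emph{admits uniform supports} (Theorem~\ref{thmU}). These conditions relax the two hypotheses of~\cite{W23}, and the first one holds for every group.
\item For an oligomorphic group, there is a monadic functor that keeps underlying sets iff the group is G-finite (Theorem~\ref{thmOligo}).
\end{enumerate}
The functor in the first two results is not $U$, and it changes underlying sets. By the last two results, this cannot be avoided.

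\subparagraph*{Structure of the paper.}
Section~\ref{secPrelim} fixes notation. In Section~\ref{secScaffold}, we describe right adjoints into supported sets by diagrams of nominal sets and give a monadicity criterion for them. We apply the criterion to arbitrary monoids (Section~\ref{secAll}), to the forgetful functor (Section~\ref{secU}), and to oligomorphic groups (Section~\ref{secOligo}). All proofs are given in the appendix.

\section{Preliminaries on Nominal and Supported Sets}\label{secPrelim}
We fix a set $A$ and a submonoid $M\le A^A$, and we use the axiom of choice freely. The set of finite subsets of $A$ is $\Powf(A)$, and $m[S]$ is the image of $S$ under $m$. We write $m\approx_S m'$ if $m$ and $m'$ agree on $S\subseteq A$.

\begin{definition}[\cite{GH08}]
A set $S\subseteq A$ \emph{supports} an element $x$ of an $M$-set if $m\approx_S m'$ implies $mx=m'x$. An $M$-set is \emph{nominal} if each of its elements has a finite support. Nominal $M$-sets and equivariant maps form the category $\Nom(M)$.
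\end{definition}

If $S$ supports $x$, then $m[S]$ supports $mx$, and $S$ supports every image of $x$ under an equivariant map. Colimits and finite limits in $\Nom(M)$ are computed as in $\Set$. For finite $R\subseteq A$, the classes $[m]_R$ of $\approx_R$ form a nominal $M$-set $M/R$, which embeds into $A^R$ and is generated by $[\id]_R$. Equivariant maps $M/R\to X$ correspond to elements of $X$ supported by $R$.

\begin{definition}[\cite{W23}]
A \emph{supported set} is a set $Z$ with a map $\s\colon Z\to\Powf(A)$. A map $h$ between supported sets is \emph{supported} if $\s(h(z))\subseteq\s(z)$ for all $z$. The resulting category is $\Supp(A)$.
\end{definition}

We use the following facts from~\cite[Sec.~3]{W23}. Isomorphisms in $\Supp(A)$ are the bijections that leave $\s$ unchanged. Finite limits are computed on underlying sets, and the support of a tuple is the union of the supports of its entries. The category is locally finitely presentable (lfp), and its finitely presentable (fp) objects are the finite ones. We write $\langle S\rangle$ for the singleton whose element has support $S$. Every supported set is a coproduct of such singletons.

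\begin{definition}
The \emph{core} $\core(x)$ of an element $x$ of a nominal $M$-set is the intersection of its finite supports. The \emph{forgetful functor} $U\colon\Nom(M)\to\Supp(A)$ sends $X$ to $(X,\core)$. The monoid $M$ \emph{admits least supports} if $\core(x)$ always supports $x$. It is \emph{fungible} if for all finite $R\subseteq A$ and $a\in A\setminus R$, some $\ell\in M$ satisfies $\ell\approx_R\id$ and $\ell(a)\ne a$.
\end{definition}

The last two notions go back to~\cite{BKL14}. As usual, a functor is \emph{monadic} if it has a left adjoint and the comparison functor to the Eilenberg--Moore category is an equivalence.

\begin{theorem}[{\cite[Sec.~4]{W23}}]\label{thmW}
If $M$ is fungible and admits least supports, then $U$ is monadic.
\end{theorem}

Like~\cite{W23}, we rely on Beck's theorem~\cite[Thm.~4.4.4]{Borceux}: a right adjoint whose domain has coequalizers is monadic iff it reflects isomorphisms and preserves the coequalizer of every pair whose image has a split coequalizer.

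\section{Scaffolds}\label{secScaffold}
In the proof of Theorem~\ref{thmW}, the free nominal set on $\langle S\rangle$ is $M/S$. Our approach is to treat these free objects as something that we may choose.

\begin{definition}
A \emph{scaffold} consists of nominal $M$-sets $P_S$, for $S\in\Powf(A)$, and equivariant surjections $\pi_{T,S}\colon P_T\to P_S$, for $S\subseteq T$, that are functorial in the inclusions and satisfy:
\begin{description}
\item[(P1)] For all $S$ and $T$, the maps $P_S\to P_{S\cap T}\leftarrow P_T$ are a pushout of $P_S\leftarrow P_{S\cup T}\to P_T$.
\item[(P2)] Every element of every nominal $M$-set $X$ lies in the image of some equivariant map $P_S\to X$.
\end{description}
Given a scaffold, put
\[
WX=\colim_{S\in\Powf(A)}\Hom(P_S,X).
\]
This colimit is a directed union. An element $\xi\in WX$ is \emph{defined on $S$} if it is represented by a map $\xi_S\colon P_S\to X$, which is then unique. For equivariant $h\colon X\to Y$, we let $Wh(\xi)=h\xi$ be given by composition.
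\end{definition}

Intuitively, $\xi$ is a family of elements of $X$ with one parameter for each atom, and it depends on finitely many parameters only. Condition (P1) says that $S\mapsto\Hom(P_S,X)$ preserves intersections. So this functor is a supported set in the presheaf description of~\cite[Sec.~7.4]{LMU26}.

\begin{lemma}\label{lemW}
Every $\xi\in WX$ is defined on a least set $\s(\xi)$. This makes $W$ a functor $\Nom(M)\to\Supp(A)$, and it has the left adjoint $LZ=\coprod_{z\in Z}P_{\s(z)}$. If all $P_S$ are fp, then the monad $WL$ is finitary.
\end{lemma}

Monadicity of $W$ comes down to one condition on surjections.

\begin{definition}
A supported map \emph{has least preimages} if each of its nonempty fibres contains an element whose support is contained in the supports of all elements of that fibre. A functor $V\colon\Nom(M)\to\Supp(A)$ has the \emph{descent property} if the following holds for every equivariant surjection $q$: if $Vq$ has least preimages, then $Vq$ is a split epimorphism.
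\end{definition}

Here, being a split epimorphism means that every element of the codomain has a preimage with the same support. Note that $Vq$ is not assumed to be surjective.

\begin{proposition}\label{propDescent}
If the functor $W$ of a scaffold has the descent property, then it is monadic.
\end{proposition}

The proof reduces split pairs to kernel pairs, in the spirit of Duskin's variant of Beck's theorem~\cite{Duskin}. We call a functor $\Nom(M)\to\Supp(A)$ \emph{concrete} if it keeps underlying sets and maps, as $U$ does. For such functors, the criterion is exact:

\begin{proposition}\label{propConcrete}
A concrete functor is monadic iff it has a left adjoint and the descent property.
\end{proposition}

\section{Monadicity for Arbitrary Monoids}\label{secAll}
Maps out of $P_S$ need not lift along surjections. We therefore ask only that they lift piece by piece and after adding parameters, where the new parameters can avoid any given atom. A \emph{least} lift then uses none of the new parameters.

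\begin{definition}
A scaffold is \emph{saturated} if it satisfies:
\begin{description}
\item[(S1)] For every $a\in A$, the set $S$ in (P2) can be chosen with $a\notin S$.
\item[(S2)] Each $P_S$ is partitioned into $M$-subsets, called \emph{cells}, with the following property. For every cell $O$, every equivariant surjection $h\colon Y\to O$ from a nominal $M$-set, and every atom $a\notin S$, there is a finite $T\supseteq S$ with $a\notin T$ such that the restriction $\pi_{T,S}^{-1}[O]\to O$ of $\pi_{T,S}$ factors equivariantly through $h$.
\end{description}
\end{definition}

\begin{proposition}\label{propSaturated}
If $A$ is infinite, then the functor $W$ of a saturated scaffold has the descent property.
\end{proposition}

To build a saturated scaffold, we let each $P_T$ cover the limit of the objects below it, as one does in the construction of hypercovers~\cite[\S8]{AM69}. Every atom serves as a code for a finite set of atoms.

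\begin{construction}\label{conAll}
Let $A$ be infinite. Choose a map $\beta\colon A\to\Powf(A)$ all of whose fibres are infinite, and put $\beta^*(T)=\bigcup_{b\in T}\beta(b)$. By recursion on $|T|$, we define $P_T$ as a disjoint union of cells, each of the form $M/R$.

Let $\partial_T=\lim_{S\subsetneq T}P_S$ be the nominal $M$-set of compatible families $p=(p_S)_{S\subsetneq T}$. In particular, $\partial_\emptyset$ is a singleton. Given $p\in\partial_T$, each $p_S$ lies in a cell $M/R_S$ of $P_S$, and we choose $m_S\in M$ with $p_S=[m_S]_{R_S}$. The finite set
\[
R(p)=\beta^*(T)\cup\bigcup_{S\subsetneq T}m_S\big[R_S\cup\beta^*(T)\big]
\]
supports $p$. Put $P_T=\coprod_{p\in\partial_T}M/R(p)$, and let $\pi_{T,S}$ send the generator of the cell with index $p$ to $p_S$.
\end{construction}

This scaffold is saturated. Since finite sets of atoms pose no difficulty, we obtain:

\begin{theorem}\label{thmAll}
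For every set $A$ and every monoid $M\le A^A$, there is a monadic functor $\Nom(M)\to\Supp(A)$.
\end{theorem}

\subsection{Finitary Monads and Finite Presentations}
One application of Theorem~\ref{thmW} in~\cite{W23} is the description of fp nominal sets by finitely many generators and equations. This needs a finitary monad, but the objects of Construction~\ref{conAll} are typically large. For countable $A$, a second construction avoids this whenever that is possible at all. It obtains the $P_S$ as sets of residues in a tower of chamber systems in the sense of Tits~\cite{Tits}.

\begin{theorem}\label{thmFinitary}
For countable $A$ and every $M\le A^A$, the following are equivalent:
\begin{enumerate}
\item $\Nom(M)$ is monadic over $\Supp(A)$ with a finitary monad.
\item $\Nom(M)$ is lfp.
\end{enumerate}
In this case, the monadic functor can be chosen such that its left adjoint $L$ has the following property: a nominal $M$-set is fp iff it is a coequalizer of a pair $LE\rightrightarrows LZ$ with finite supported sets $E$ and $Z$.
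\end{theorem}

The second condition is often easy to check:

\begin{proposition}\label{propNoether}
Suppose that for each $n$, every $M$-subset of $A^n$ is finitely generated. Then $\Nom(M)$ is lfp, and every nominal $M$-set with one generator is fp.
\end{proposition}

\begin{example}\label{exFinitary}
Theorem~\ref{thmFinitary} yields a finitary monad in the following cases.
\begin{enumerate}
\item $A$ is countable and $M$ is an \emph{oligomorphic} group, that is, it has finitely many orbits on each $A^n$. This covers the automorphism groups of all countable $\omega$-categorical structures.
\item $M$ is the monoid $\mathsf{Inc}$ of strictly increasing maps $\N\to\N$, known from representation theory~\cite{GS18}.
\end{enumerate}
\end{example}

\section{Monadicity of the Forgetful Functor}\label{secU}
We now determine when $U$ itself is monadic. The two conditions of Proposition~\ref{propConcrete} turn out to correspond to the two hypotheses of Theorem~\ref{thmW}. In this section, \emph{element} means element of any nominal $M$-set.

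\begin{definition}
The monoid $M$ \emph{admits uniform supports} if for all finite $S\subseteq A$ and $a\in A\setminus S$, there is a finite $R\subseteq A\setminus\{a\}$ that supports every element $x$ with $\core(x)\subseteq S$.
\end{definition}

Admitting least supports implies this, with $R=S$.

\begin{proposition}\label{propAdjoint}
$U$ has a left adjoint iff $M$ admits uniform supports.
\end{proposition}

Fungibility asks that each atom can be moved while finitely many others stay fixed. We relax this in two ways. Atoms that occur in no core are exempt, and we may carry a configuration of atoms elsewhere, move the atom there, and return.

\begin{definition}
An atom $a$ is \emph{essential} if it belongs to every finite support of $a$ in the $M$-set $A$. A \emph{pair} $(R,a)$ consists of a finite $R\subseteq A$ and an atom $a\notin R$. The \emph{loose} pairs are defined inductively:
\begin{description}
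\item[(L1)] $(R,a)$ is loose if $a$ is not essential, or if some $\ell\in M$ satisfies $\ell\approx_R\id$ and $\ell(a)\ne a$.
\item[(L2)] Let $u,v\in M$ with $vu\approx_{R\cup\{a\}}\id$. If $(u[R],u(a))$ is loose, and $a\notin\core(vz)$ for every element $z$ with $\core(z)\subseteq u[R]$, then $(R,a)$ is loose.
\end{description}
The monoid $M$ is \emph{weakly fungible} if all pairs are loose.
\end{definition}

\begin{theorem}\label{thmU}
For every $M\le A^A$, the functor $U\colon\Nom(M)\to\Supp(A)$ is monadic iff $M$ is weakly fungible and admits uniform supports.
\end{theorem}

This contains Theorem~\ref{thmW}, whose proof in~\cite{W23} is the origin of our argument for (L1). In two important cases, the induction disappears:

\begin{corollary}\label{corU}
\begin{enumerate}
\item Every group is weakly fungible. So for groups, $U$ is monadic iff it has a left adjoint. In particular, $U$ is monadic for every group that admits least supports.
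\item Let $M$ admit least supports. Then $U$ is monadic iff for every pair $(R,a)$, either all of $M$ fixes $a$, or there are $u,u',v\in M$ with
\[
u\approx_R u',\qquad vu\approx_R\id,\qquad u(a)\ne u'(a).
\]
\end{enumerate}
\end{corollary}

\begin{example}\label{exU}
Least supports are neither necessary nor sufficient for the monadicity of $U$.
\begin{enumerate}
\item The group of monotone or antitone bijections of $\Q$ does not admit least supports, but $U$ is monadic.
\item The monoid $\mathsf{Inc}$ admits least supports, but $U$ is not monadic.
\item For \emph{bit-vector atoms}, $A$ is a vector space of countably infinite dimension over $\mathbb F_2$, and $M$ is its group of linear automorphisms. Here, $U$ has no left adjoint.
\end{enumerate}
\end{example}

\section{Concrete Monadicity for Oligomorphic Groups}\label{secOligo}
If $U$ is not monadic, one may still hope to keep the underlying sets and only assign the supports differently. Let $M=G$ be a group. A subgroup is \emph{open} if it contains the pointwise stabilizer $G_{(R)}$ of some finite $R\subseteq A$. Concrete monadicity has the following obstruction:

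\begin{proposition}\label{propObstruction}
If there is a concrete monadic functor $\Nom(G)\to\Supp(A)$, then every open subgroup of $G$ has a least open normal subgroup.
\end{proposition}

\begin{example}
Let $G=(\Z/2)^\N$ act on $A=\N\times\Z/2$ by $g(n,i)=(n,i+g_n)$. The open normal subgroups $\{g\mid g_n=0\}$ have trivial intersection, which is not open. So no functor as in Theorem~\ref{thmAll} is concrete for this group.
\end{example}

For oligomorphic groups, this is the only obstruction, and it coincides with a condition from model theory that goes back to Lascar~\cite{Lascar}.

\begin{definition}
An oligomorphic group is \emph{G-finite} if each of its open subgroups $H$ has a least open subgroup of finite index, denoted by $H^\circ$.
\end{definition}

\begin{theorem}\label{thmOligo}
Let $G$ be an oligomorphic group on a countably infinite set $A$. There is a concrete monadic functor $\Nom(G)\to\Supp(A)$ iff $G$ is G-finite. In this case, the monad is finitary.
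\end{theorem}

The idea of the proof is to let the atoms index a sequence of elementary substructures, such that each element is definable over almost all of them. The support of an element then lists the exceptions. We carry this out with filters of open subgroups, so that no model theory is needed.

\begin{example}\label{exOligo}
The group of bit-vector atoms is G-finite. Hence, its nominal sets are algebras for a finitary monad on supported sets, carried by their own underlying sets. On the other hand, an example of Cherlin and Hrushovski gives an oligomorphic group with infinitely many open subgroups of index $2$ (see~\cite{EH90}). It is not G-finite, so it has a finitary monad by Theorem~\ref{thmFinitary} but no concrete monadic functor.
\end{example}

\section{Conclusions and Future Work}
Every category of nominal $M$-sets is monadic over supported sets. Conditions on $M$ are needed only to obtain a particular kind of monadic functor. We have given necessary and sufficient conditions for the forgetful functor, for finitary monads when the atoms are countable, and for concrete functors when $M$ is an oligomorphic group.

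We do not know whether Theorem~\ref{thmFinitary} extends to uncountable sets of atoms, and we have no structural description of the general monoids that admit a concrete monadic functor. Our constructions also involve choices. For applications to automata, it would be useful to have computable scaffolds for specific atoms, and to know which functors on nominal sets lift along the resulting monadic functors.

\appendix
\section{Proofs and Further Details}

\subsection*{Proof of Lemma~\ref{lemW}}
The finite sets on which $\xi$ is defined are closed under supersets. If $\xi$ is defined on $S$ and on $T$, then $\xi_S$ and $\xi_T$ induce the same map on $P_{S\cup T}$, so $\xi$ is defined on $S\cap T$ by (P1). Hence there is a least such set. If $\xi$ is defined on $S$, then so is $h\xi$, so $Wh$ is supported. The adjunction is given by the natural bijections
\[
\Hom(LZ,X)\cong\prod_{z\in Z}\Hom(P_{\s(z)},X)\cong\prod_{z\in Z}\{\xi\in WX\mid\s(\xi)\subseteq\s(z)\}\cong\Hom(Z,WX).
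\]
Let all $P_S$ be fp, and consider a filtered diagram $(X_i)$. Both $\Hom(\langle S\rangle,-)$ and $\Hom(\langle S\rangle,W-)\cong\Hom(P_S,-)$ preserve filtered colimits. So for each $S$, the canonical map $\colim WX_i\to W(\colim X_i)$ restricts to a bijection on the elements with support contained in $S$. It is therefore an isomorphism. Thus $W$ is finitary, and so is $WL$. \qed

\subsection*{Proof of Proposition~\ref{propDescent}}
We verify the conditions of Beck's theorem.

\step{$W$ reflects isomorphisms}
Let $h\colon X\to Y$ be such that $Wh$ is bijective. By (P2), every $y\in Y$ is a value of some element of $WY$. This element has the form $h\xi$, so $h$ is surjective. If $h(x)=h(x')$, apply (P2) to the element $(x,x')$ of the kernel pair of $h$. We obtain $\xi,\xi'\in WX$, defined on some $S$, and $p\in P_S$ with $h\xi=h\xi'$, $\xi_S(p)=x$, and $\xi'_S(p)=x'$. Then $\xi=\xi'$, so $x=x'$.

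\step{Split pairs}
Let $f,g\colon X\to Y$ have the coequalizer $q\colon Y\to Q$ in $\Nom(M)$. Suppose that there are supported maps $e\colon WY\to E$, $r\colon E\to WY$, and $t\colon WY\to WX$ with
\[
e\cdot Wf=e\cdot Wg,\qquad e\cdot r=\id,\qquad Wf\cdot t=\id,\qquad Wg\cdot t=r\cdot e.
\]
We have to show that $Wq$ is a coequalizer of $Wf$ and $Wg$. Consider the nominal $M$-sets
\[
B=\{(x,x')\in X^2\mid g(x)=g(x')\},\qquad K=\{(y,y')\in Y^2\mid q(y)=q(y')\},
\]
and the map $d\colon B\to K$, $d(x,x')=(f(x),f(x'))$. As $W$ preserves pullbacks, the elements of $WB$ and $WK$ are pairs, and the support of a pair is the union of the two supports. We claim that for all $\upsilon,\upsilon'\in WY$,
\begin{equation}\label{eqStar}
e(\upsilon)=e(\upsilon')\iff(\upsilon,\upsilon')\text{ lies in the image of }Wd,
\end{equation}
and that $(t(\upsilon),t(\upsilon'))$ is then a preimage. Indeed, if $e(\upsilon)=e(\upsilon')$, then $g\,t(\upsilon)=r(e(\upsilon))=g\,t(\upsilon')$. So this pair lies in $WB$, and $Wd$ sends it to $(\upsilon,\upsilon')$. Conversely, if $\upsilon=f\xi$ and $\upsilon'=f\xi'$ with $g\xi=g\xi'$, then $e(\upsilon)=e(g\xi)=e(g\xi')=e(\upsilon')$.

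The support of $(t(\upsilon),t(\upsilon'))$ is contained in that of $(\upsilon,\upsilon')$, and hence in that of every preimage. So $Wd$ has least preimages.

\step{$d$ is surjective}
Let $(y,y')\in K$. There are $y=y_0,\dots,y_n=y'$ in $Y$ and $x_1,\dots,x_n\in X$ such that each $(y_{i-1},y_i)$ equals $(f(x_i),g(x_i))$ or $(g(x_i),f(x_i))$. Let $Z\subseteq Y^{n+1}\times X^n$ be the $M$-subset generated by the tuple of all these elements. Every element of $Z$ satisfies the same equations. By (P2), some map $P_S\to Z$ attains the tuple at a point $p$. Its components $\upsilon_i\in WY$ and $\xi_i\in WX$ satisfy $\{\upsilon_{i-1},\upsilon_i\}=\{f\xi_i,g\xi_i\}$. Hence $e(\upsilon_0)=e(\upsilon_n)$, and $(\upsilon_0,\upsilon_n)$ has the preimage $(t(\upsilon_0),t(\upsilon_n))\in WB$. This preimage is defined on $S$, and its value at $p$ is sent to $(y,y')$ by $d$.

\step{Conclusion}
By the descent property for $d$, the map $Wd$ is surjective. So \eqref{eqStar} says that $e(\upsilon)=e(\upsilon')$ iff $q\upsilon=q\upsilon'$. In the fibre of $Wq$ that contains $\upsilon$, the element $r(e(\upsilon))$ has least support, because it equals $r(e(\upsilon'))$ for every $\upsilon'$ in that fibre. By the descent property for $q$, the map $Wq$ has a supported section $j$.

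Since $e$ and $Wq$ have the same nonempty fibres, we have $Wq\cdot r\cdot e=Wq$ and $e\cdot j\cdot Wq=e$. Thus $Wq\cdot r\colon E\to WQ$ is an isomorphism with inverse $e\cdot j$, and it takes the coequalizer $e$ to $Wq$. \qed

\subsection*{Proof of Proposition~\ref{propConcrete}}
Let $V$ be concrete. Every supported set is a coproduct of singletons, and $\Nom(M)$ has coproducts. So $V$ has a left adjoint iff for every $S$, the functor
\begin{equation}\label{eqRep}
X\mapsto\{x\in VX\mid\s(x)\subseteq S\}
\end{equation}
is representable. In this case, write $P_S$ for the representing object and $g_S\in P_S$ for the universal element. Maps out of $P_S$ are determined by their value at $g_S$. So the inclusion of $Mg_S$ into $P_S$ is an epimorphism, which means that $g_S$ generates $P_S$.

\step{Sufficiency}
The maps $g_T\mapsto g_S$, for $S\subseteq T$, are surjective and functorial. A cocone on $P_S\leftarrow P_{S\cup T}\to P_T$ is an element whose support is contained in $S$ and in $T$, which gives (P1). Condition (P2) holds because $x$ is an image of $g_{\s(x)}$. The functor $W$ of this scaffold is isomorphic to $V$, so Proposition~\ref{propDescent} applies.

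\step{Necessity}
Let $V$ be monadic, and let $q\colon Y\to Q$ be a surjection such that $Vq$ has least preimages. For $x\in Q$, choose a preimage $r(x)$ of least support. Let $E$ be the set $Q$ with the support map $x\mapsto\s(r(x))$. Then $q\colon VY\to E$ and $r\colon E\to VY$ are supported maps.

Let $K\rightrightarrows Y$ be the kernel pair of $q$. The right adjoint $V$ preserves it, so $t(y)=(y,r(q(y)))$ defines a supported map $VY\to VK$. The maps $r$ and $t$ make $q\colon VY\to E$ a split coequalizer of $VK\rightrightarrows VY$. By Beck's theorem, $Vq\colon VY\to VQ$ is a coequalizer of the same pair. So the identity map is an isomorphism $E\cong VQ$, and $r$ is a supported section of $Vq$. \qed

\subsection*{Proof of Proposition~\ref{propSaturated}}
Let $q\colon Y\to Q$ be an equivariant surjection such that $Wq$ has least preimages, and let $\zeta\in WQ$. We have to find a preimage of $\zeta$ with support contained in $\s(\zeta)$. By (P2) some $P_S$ is nonempty, and then all are, since the maps $\pi_{T,S}$ are surjective. So $Q$ and $Y$ are nonempty.

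\step{Claim}
For every $\omega\in WY$, the element $\zeta$ has a preimage defined on $S=\s(\zeta)\cup\s(\omega)$.

For each cell $O$ of $P_S$, let $\zeta^O\in WQ$ be represented by the map $P_S\to Q$ that equals $\zeta_S$ on $O$ and $q\cdot\omega_S$ on the other cells. Let $a\notin S$ be an atom. Apply (S2) to the surjection
\[
\{(p,y)\in O\times Y\mid\zeta_S(p)=q(y)\}\longrightarrow O.
\]
This yields a finite $T\supseteq S$ with $a\notin T$ and an equivariant map $\pi_{T,S}^{-1}[O]\to Y$ whose composite with $q$ is the restriction of $\zeta_T$. Extend this map by $\omega_T$ on the rest of $P_T$. The result is a preimage of $\zeta^O$ whose support avoids $a$.

Atoms $a\notin S$ exist because $A$ is infinite. So the fibre over $\zeta^O$ is nonempty and has an element $\upsilon^O$ of least support. This support avoids every $a\notin S$, so $\upsilon^O$ is defined on $S$. The map $P_S\to Y$ that equals $\upsilon^O_S$ on each cell $O$ represents a preimage of $\zeta$. This proves the claim.

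\smallskip
By (S1), for every atom $a$ there is some $\omega\in WY$ with $a\notin\s(\omega)$. Hence the fibre over $\zeta$ is nonempty, and its least support avoids every $a\notin\s(\zeta)$. \qed

\subsection*{Proof of Theorem~\ref{thmAll}}
If $A$ is finite, then $M$ is a nominal $M$-set, and we take the constant scaffold $P_S=M$. Then $WX$ is the set $X$ with all supports empty. The descent property holds because surjections of sets split, so $W$ is monadic by Proposition~\ref{propDescent}.

Let $A$ be infinite. The map $\beta$ exists because $|\Powf(A)\times\N|=|A|$. By Propositions~\ref{propDescent} and~\ref{propSaturated}, it suffices to show that Construction~\ref{conAll} yields a saturated scaffold. The maps $\pi_{T,S}$ are the components of a surjection $P_T\to\partial_T$, so they are functorial.

\step{Surjectivity and (P1)}
Consider a compatible family $(p_S)$ indexed by a downward closed collection of subsets of a finite set $T$. It extends to a compatible family on all subsets of $T$. Indeed, if $S$ is a minimal subset outside the collection, then $(p_{S'})_{S'\subsetneq S}$ lies in $\partial_S$, and we may add any preimage in $P_S$. Repeating this step exhausts the subsets of $T$.

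It follows that all $\pi_{T,S}$ are surjective. It also follows that any $p\in P_S$ and $p'\in P_T$ with the same image in $P_{S\cap T}$ have a common preimage in $P_{S\cup T}$. So if $h\colon P_S\to X$ and $h'\colon P_T\to X$ agree on $P_{S\cup T}$, then $h(p)=h'(p')$ for all such $p$ and $p'$. By surjectivity, $h$ and $h'$ factor through a unique common map on $P_{S\cap T}$.

\step{(S1) and (P2)}
Let $x\in X$ have the finite support $R$, and choose $b\ne a$ with $\beta(b)=R$. The set $P_{\{b\}}$ consists of a single cell, namely $M/R$. Send its generator to $x$.

\step{(S2)}
Let $O=M/R_S$ be a cell of $P_S$, let $h\colon Y\to O$ be surjective, and let $a\notin S$. Choose $y\in Y$ with $h(y)=[\id]_{R_S}$, and a finite support $R$ of $y$. Choose $b\notin S\cup\{a\}$ with $\beta(b)=R$, and put $T=S\cup\{b\}$.

The set $\pi_{T,S}^{-1}[O]$ is the union of the cells $M/R(p)$ with $p_S\in O$. For such $p$, let $m_S$ be the representative of $p_S$ chosen in the construction. The element $m_Sy$ is supported by $m_S[R]\subseteq m_S[\beta^*(T)]\subseteq R(p)$, and $h(m_Sy)=p_S$. Sending the generator of each such cell to $m_Sy$ gives the required factorization. \qed

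\subsection*{Proof of Theorem~\ref{thmFinitary}}
The algebras for a finitary monad on an lfp category form an lfp category~\cite[2.78]{AR94}. So (1) implies (2). For the converse, let $\Nom(M)$ be lfp. A \emph{congruence} is an equivariant equivalence relation. We use four facts.
\begin{description}
\item[(F1)] \emph{Every fp object is finitely generated.} It is the directed union of its finitely generated $M$-subsets, and its identity factors through one of them.
\item[(F2)] \emph{Every finite subset of a nominal $M$-set lies in the image of a map from an fp object.} Every object is a filtered colimit of fp objects, and colimits are computed in $\Set$.
\item[(F3)] \emph{The kernel of a surjection $\rho\colon C\to D$ between fp objects is a finitely generated congruence.} The object $D$ is the directed colimit of the quotients $C_E$ of $C$ by the congruences generated by finite sets $E\subseteq\ker\rho$. The identity of $D$ factors through some $j\colon D\to C_E$. After enlarging $E$, the map $j\cdot\rho$ agrees with the quotient map on a finite generating set of $C$, and hence everywhere. Then $E$ generates $\ker\rho$.
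\item[(F4)] \emph{The quotient of an fp object $C$ by a finitely generated congruence is fp.} By (F2), some fp object $D$ maps to the congruence and attains all its generators. The quotient is the coequalizer of $D\rightrightarrows C$, and fp objects are closed under finite colimits.
\end{description}
We construct a scaffold of fp objects whose functor is monadic. Then (1) follows from Lemma~\ref{lemW}. For finite $A$, the constant scaffold $P_S=M$ works, since $\Hom(M,-)$ is the underlying set functor. So let $A=\N$, and write $[n]=\{0,\dots,n-1\}$.

\step{The tower}
We will construct nonempty fp objects $C_n$, finite sets $E^n_i\subseteq C_n\times C_n$ for $i<n$, and equivariant surjections $\rho_n\colon C_{n+1}\to C_n$ such that
\begin{equation}\label{eqTower}
(\rho_n\times\rho_n)[E^{n+1}_i]=E^n_i\quad\text{for }i<n,\qquad E^{n+1}_n\text{ generates }\ker\rho_n.
\end{equation}
For $S\subseteq[n]$, let $P_S$ be the quotient of $C_n$ by the congruence generated by the $E^n_i$ with $i\in[n]\setminus S$. It is fp by (F4). By \eqref{eqTower}, the map $\rho_n$ identifies this quotient with the one computed from $C_{n+1}$, so $P_S$ does not depend on $n$. Let $\pi_{T,S}$ be the induced maps between the quotients. Then (P1) holds, because the congruence for $S\cap T$ is the join of the congruences for $S$ and for $T$.

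As soon as $P_S$ is defined, fix a finite generating set $\Gamma_S\subseteq P_S$ and a finite set $D_S$ that supports all its elements. For finite $R\subseteq A$, consider the surjection
\[
h_{S,R}\colon Y_{S,R}=\coprod_{\gamma\in\Gamma_S}M/(D_S\cup R)\longrightarrow P_S
\]
that sends the generator of the summand $\gamma$ to $\gamma$. Fix a sequence $(S_n,R_n)_{n\in\N}$ with $S_n\subseteq[n]$ in which every combination of two finite sets occurs infinitely often. We will arrange that for each $n$, with $S=S_n$ and $R=R_n$,
\begin{equation}\label{eqTask}
\text{there is an equivariant surjection }\tau_n\colon P_{S\cup\{n\}}\to Y_{S,R}\text{ with }h_{S,R}\cdot\tau_n=\pi_{S\cup\{n\},S}.
\end{equation}

\step{The inductive step}
Let $C_0$ be any nonempty fp object. Given $C_n$ and the $E^n_i$, put $S=S_n$ and $Y=Y_{S,R_n}$. Let $B\subseteq C_n\times Y$ be the pullback of the surjections $C_n\to P_S\leftarrow Y$. Both projections of $B$ are surjective. Choose finitely many elements of $B$ as follows:
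\begin{itemize}
\item Choose preimages of finite generating sets of $C_n$ and of $Y$.
\item For each $i<n$ and $(c,c')\in E^n_i$, choose elements $(c,y)$ and $(c',y')$ of $B$. If $i\notin S$, choose them with $y=y'$. This is possible because $c$ and $c'$ then have the same image in $P_S$.
\end{itemize}
By (F2), there is a map from an fp object $C_{n+1}$ to $B$ whose image contains all these elements. Its components $\rho_n\colon C_{n+1}\to C_n$ and $\tau\colon C_{n+1}\to Y$ are surjective. For $i<n$, obtain $E^{n+1}_i$ by lifting the pairs chosen in the second item to $C_{n+1}$. Obtain $E^{n+1}_n$ from (F3). Then \eqref{eqTower} holds. The map $\tau$ merges every pair in $E^{n+1}_i$ for $i\in[n]\setminus S$, so it factors through $P_{S\cup\{n\}}$. This gives \eqref{eqTask}.

\step{Saturation}
For (S1) and (P2), let $x\in X$ have the finite support $R$, and choose $n\ne a$ with $(S_n,R_n)=(\emptyset,R)$. Compose $\tau_n$ with the map $Y_{\emptyset,R}\to X$ that sends all generators to $x$.

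For (S2), we regard $P_S$ as a single cell. Given a surjection $h\colon Y\to P_S$, choose preimages of the elements of $\Gamma_S$ and a common finite support $R$ for them. Then $h_{S,R}$ factors through $h$. Choose $n\ne a$ with $(S_n,R_n)=(S,R)$. By \eqref{eqTask}, the set $T=S\cup\{n\}$ is as required. So $W$ is monadic by Propositions~\ref{propDescent} and~\ref{propSaturated}.

\step{Presentations}
For finite $Z$, the object $LZ$ is fp. So coequalizers of the stated form are fp. Conversely, let $X$ be fp. By (F1) and (P2), there is a surjection $LZ\to X$ with $Z$ finite. By (F3) and (P2), there are a finite $E$ and a map from $LE$ to the kernel of this surjection whose image generates the kernel as a congruence. Then $X$ is the coequalizer of $LE\rightrightarrows LZ$. \qed

\subsection*{Proof of Proposition~\ref{propNoether}}
Let $C$ be generated by $c$, and let $h\colon C\to\colim X_i$ be a map into a filtered colimit. Represent $h(c)$ by some $x\in X_i$, and let the finite set $R$ support both $c$ and $x$. The set
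\[
\{([m]_R,[m']_R)\mid mc=m'c\}
\]
is an $M$-subset of $A^R\times A^R$. So it is generated by finitely many pairs $([m_j]_R,[m'_j]_R)$. After moving to a later index $i$, we have $m_jx=m'_jx$ for all $j$. Then $mc=m'c$ implies $mx=m'x$, so $h$ factors through $X_i$.

Any two such factorizations agree on $c$ at some later index, and hence agree there on all of $C$. So $C$ is fp. The objects $M/R$ thus form a strong generator of fp objects in the cocomplete category $\Nom(M)$, which is therefore lfp~\cite[Thm.~1.11]{AR94}. \qed

\subsection*{Details for Example~\ref{exFinitary}}
We check the hypothesis of Proposition~\ref{propNoether}. It is immediate for oligomorphic groups. For $\mathsf{Inc}$, there are finitely many order types of tuples in $\N^n$. A tuple of a given type with distinct entries $a_1<\dots<a_k$ is determined by the vector $(a_1,a_2-a_1,\dots,a_k-a_{k-1})\in\N^k$. It can be mapped to another tuple of that type iff its vector is componentwise at most the other one. Every subset of $\N^k$ has finitely many minimal elements by Dickson's lemma, so every $\mathsf{Inc}$-subset of $\N^n$ is finitely generated. \qed

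\subsection*{Proof of Proposition~\ref{propAdjoint}}
Suppose that \eqref{eqRep}, for $V=U$, is represented by $(P_S,g_S)$. Let $a\notin S$. Since $\core(g_S)\subseteq S$, the element $g_S$ has a finite support that avoids $a$. This set supports every equivariant image of $g_S$, that is, every $x$ with $\core(x)\subseteq S$.

Conversely, let $M$ admit uniform supports. Let $P_S$ be the quotient of the $M$-set $M$ that identifies $m$ and $m'$ iff $mx=m'x$ for all elements $x$ with $\core(x)\subseteq S$. Let $g_S$ be the class of $\id$. For every $a\notin S$, the hypothesis provides a finite support of $g_S$ that avoids $a$. If there is no such $a$, then $S=A$ is itself a finite support. So $P_S$ is nominal, and $\core(g_S)\subseteq S$. By construction, the possible images of $g_S$ under equivariant maps are exactly the elements $x$ with $\core(x)\subseteq S$. Hence \eqref{eqRep} is representable. \qed

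\subsection*{Proof of Theorem~\ref{thmU}}
We start with two observations. First, cores contain only essential atoms. Indeed, if $a$ has a finite support that avoids $a$, then this set can replace $a$ in any finite support. Second, for $u\in M$ and finite $R$,
\begin{equation}\label{eqCore}
\core([u]_R)=\{b\in u[R]\mid b\text{ is essential}\}.
\end{equation}
The inclusion from left to right holds because $u[R]$ supports $[u]_R$. The other one holds because every $b\in u[R]$ is the image of $[u]_R$ under an equivariant evaluation map $M/R\to A$.

By Propositions~\ref{propConcrete} and~\ref{propAdjoint}, we may assume that $M$ admits uniform supports. We must show that $U$ has the descent property iff all pairs are loose.

\step{Sufficiency}
Let $q\colon Y\to Q$ be a surjection such that $Uq$ has least preimages. Write $\sigma(x)$ for the least core in the fibre over $x$. We prove the following by induction on loose pairs $(R,a)$:
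\begin{quote}
If $R\cup\{a\}$ supports $y\in Y$, and $R$ supports $x=q(y)$, then $a\notin\sigma(x)$.
\end{quote}
Consider (L1). If $a$ is not essential, then it lies in no core. If $\ell\approx_R\id$ and $\ell(a)\ne a$, then $\ell y$ lies over $\ell x=x$. It is supported by $R\cup\{\ell(a)\}$, which avoids $a$.

Consider (L2). The induction hypothesis for $(u[R],u(a))$ and the element $uy$ gives $u(a)\notin\sigma(ux)$. Also $\sigma(ux)\subseteq\core(uy)\subseteq u[R]\cup\{u(a)\}$. So some $z$ over $ux$ has $\core(z)\subseteq u[R]$. Then $vz$ lies over $vux=x$, and $a\notin\core(vz)$. This completes the induction.

Now let $x\in Q$ and $a\notin\core(x)$. Choose a finite support $R_0$ of $x$ that avoids $a$, and a finite support $R_1$ of some preimage of $x$. The pair $((R_0\cup R_1)\setminus\{a\},a)$ is loose, so $a\notin\sigma(x)$. Thus $\sigma(x)=\core(x)$, and $Uq$ splits.

\step{Necessity}
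Suppose that $(R,a)$ is not loose. Call $u\in M$ \emph{retractable} if $vu\approx_R\id$ for some $v\in M$. Since (L1) fails, we then have $vu(a)=a$, so $(u[R],u(a))$ is a pair. Call $u$ \emph{tight} if it is retractable and this pair is not loose.

Let $u$ be tight, with $v$ as above, and let $u'\approx_R u$. Then $u'v\approx_{u[R]}\id$, so $u'v$ fixes $u(a)$. Hence
\begin{equation}\label{eqTight}
u'(a)=u'vu(a)=u(a).
\end{equation}
In particular, $u'$ is tight, so we can speak of tight elements of $Q=M/R$. For $p=[u]_R$, write $p[R]=u[R]$. With the representing objects $(P_S,g_S)$ for $U$, put
\[
Y=M/(R\cup\{a\})+\coprod_{p\in Q\text{ not tight}}P_{p[R]}.
\]
Define a surjection $q\colon Y\to Q$ by $[u]_{R\cup\{a\}}\mapsto[u]_R$ on the first summand, and by $g_{p[R]}\mapsto p$ on the summand with index $p$. We show that $Uq$ has least preimages. Recall that every core in the fibre over $p$ contains $\core(p)$.

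If $p$ is not tight, then its preimage $g_{p[R]}$ has a core that consists of essential atoms of $p[R]$. By \eqref{eqCore}, this core is contained in $\core(p)$, so it is least.

Let $p=[u]_R$ be tight, with $vu\approx_R\id$. By \eqref{eqTight}, the only preimage of $p$ in the first summand is $[u]_{R\cup\{a\}}$. The atom $u(a)$ is essential, so this preimage has the core $\core(p)\cup\{u(a)\}$. Any other preimage has the form $w\,g_{u_0[R]}$, where $u_0$ is not tight and $wu_0\approx_R u$. We must show that its core contains $u(a)$.

Suppose that it does not. Then $u(a)\notin\core(wz)$ for every $z$ with $\core(z)\subseteq u_0[R]$, since every such $z$ is an image of $g_{u_0[R]}$. The map $u_0$ is retractable via $vw$, so $(u_0[R],u_0(a))$ is loose. By \eqref{eqTight}, we have $wu_0\approx_{R\cup\{a\}}u$. Therefore $u_0v$ sends the pair $(u[R],u(a))$ to $(u_0[R],u_0(a))$, and $w\cdot u_0v$ is the identity on $u[R]\cup\{u(a)\}$. Rule (L2), applied with $u_0v$ and $w$, now makes $(u[R],u(a))$ loose. This contradicts the tightness of $u$.

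So $Uq$ has least preimages. The element $[\id]_R$ is tight, so the least core over it contains $a$. But $a\notin\core([\id]_R)$. Hence $Uq$ does not split, and the descent property fails. \qed

\subsection*{Proof of Corollary~\ref{corU}}
\step{Item 1}
Let $M$ be a group, and suppose that every $\ell\approx_R\id$ fixes $a$. If $m\approx_R m'$, then $m^{-1}m'$ fixes $a$, so $m(a)=m'(a)$. Thus $R$ supports $a$, and $a$ is not essential. So every pair is loose by (L1).

\step{Item 2}
With least supports, an atom fails to be essential iff $\emptyset$ supports it, that is, iff all of $M$ fixes it. Moreover, the condition on $z$ in (L2) always holds, because $u[R]$ supports $z$ and so $R$ supports $vz$. Call a pair \emph{good} if it satisfies the condition in the corollary. We show that the good pairs are the loose pairs.

Let $(R,a)$ be good. If all of $M$ fixes $a$, then (L1) applies. Otherwise, take $u,u',v$ as in the corollary. If $vu(a)\ne a$, then (L1) applies with $\ell=vu$. If $vu(a)=a$, then $\ell=u'v$ fixes $u[R]$ pointwise and sends $u(a)$ to $u'(a)$. So $(u[R],u(a))$ is loose by (L1), and $(R,a)$ is loose by (L2).

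For the converse, we use induction. In case (L1), either all of $M$ fixes $a$, or we take $u=v=\id$ and $u'=\ell$. In case (L2), the pair $(u[R],u(a))$ is good. If all of $M$ fixes $u(a)$, then it fixes $a=vu(a)=u(a)$. Otherwise, witnesses $u_1,u_1',v_1$ for that pair yield the witnesses $u_1u,\ u_1'u,\ vv_1$ for $(R,a)$. \qed

\subsection*{Details for Example~\ref{exU}}
\step{Item 1}
Let $G$ be this group, and let $N$ be its subgroup of monotone maps. Every element of $G$ that fixes two distinct atoms lies in $N$. So each of the two cosets in $G/N$ is supported by every two-element set but not by $\emptyset$. Hence it has no least support.

The group $N$ admits least supports~\cite[Sec.~9]{BKL14}. Given an element $x$ of a nominal $G$-set, let $S_0$ be its least support with respect to $N$. Every support with respect to $G$ is one with respect to $N$, so $S_0\subseteq\core(x)$. For any $b\ne c$, the set $S_0\cup\{b,c\}$ supports $x$ with respect to $G$. So $G$ admits uniform supports, with $R=S\cup\{b,c\}$ for distinct $b,c\ne a$. Now apply Corollary~\ref{corU}.

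\step{Item 2}
We use the zigzag method for least supports (cf.~\cite[Sec.~9]{BKL14} and~\cite{HK26}). Let $S$ and $T$ be finite supports of $x$, and let $m\approx_{S\cap T}m'$. The pointwise minimum $n$ of $m$ and $m'$ is strictly increasing. So is the map $m_k$ that equals $n$ on arguments below $k$ and equals $m$ on all others.

The maps $m_k$ and $m_{k+1}$ differ at most at $k$, and they are equal if $k\in S\cap T$. So they agree on $S$ or on $T$, and $m_kx=m_{k+1}x$. Since $m_0=m$ and $m_k\approx_S n$ for large $k$, we get $mx=nx$. Symmetrically, $m'x=nx$. Thus $S\cap T$ supports $x$, and least supports exist.

Now consider the pair $(\{1\},0)$. The atom $0$ is not fixed by all of $\mathsf{Inc}$. If $vu(1)=1$ and $u'(1)=u(1)$, then $u(1)=u'(1)=1$, which forces $u(0)=u'(0)=0$. So $U$ is not monadic by Corollary~\ref{corU}.

\step{Item 3}
For $b\notin\{0,a\}$, the set $\{b,a+b\}$ supports $a$ and avoids it. So no atom is essential, and all cores are empty. But no finite set supports all atoms, so the group does not admit uniform supports. \qed

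\subsection*{Proof of Proposition~\ref{propObstruction}}
Let $V$ be concrete and monadic, and let $H\le G$ be open. Let $S$ be the support of the coset $H$ in $V(G/H)$. For an open normal subgroup $N$ of $H$, consider the projection $q\colon G/N\to G/H$. For $h\in H$, the maps $gN\mapsto ghN$ are equivariant automorphisms of $G/N$, and they permute each fibre of $q$ transitively. So all elements of a fibre have the same support, and $Vq$ has least preimages. By Proposition~\ref{propConcrete}, the coset $N$ has support $S$ in $V(G/N)$.

Therefore, the coset $N$ is an equivariant image of the universal element $g_S$ of \eqref{eqRep}. So $N$ contains the stabilizer of $g_S$, which is open and does not depend on $N$. The intersection of all open normal subgroups of $H$ is thus open. \qed

\subsection*{Proof of Theorem~\ref{thmOligo}}
For open subgroups $K$ and $K'$, the $G$-set $G/K'\times G/K$ is a quotient of a $G$-subset of some $A^n$. So $K'$ has finitely many orbits on $G/K$. This has three consequences:
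\begin{description}
\item[(O1)] $K'$ fixes only finitely many cosets in $G/K$.
\item[(O2)] Only finitely many subgroups contain $K$, since each of them is a union of double cosets $KgK$.
\item[(O3)] An open normal subgroup $N$ of an open subgroup $H$ has finite index in $H$, since $N$ fixes every coset $hN$ with $h\in H$.
\end{description}

\step{Necessity}
By Proposition~\ref{propObstruction} and (O3), each open $H$ has a least open normal subgroup, and this has finite index. Every open subgroup of finite index in $H$ contains an open normal one, namely the intersection of its finitely many conjugates. So $G$ is G-finite.

\step{Sufficiency}
Let $G$ be G-finite, and let $A=\N$. Call an open subgroup \emph{connected} if it has no proper open subgroup of finite index. Each $H^\circ$ is connected, and so are its conjugates. If $K\le H$ are open, then $K^\circ\le H^\circ$, because $K\cap H^\circ$ has finite index in $K$. So the groups
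\[
H_k=(G_{(\{0,\dots,k-1\})})^\circ
\]
form a decreasing chain of connected subgroups, and every open subgroup contains one of them.

\step{Filters}
For each $k$, we construct a set $\F_k$ of open subgroups that is closed under overgroups and finite intersections and satisfies:
\begin{description}
\item[(a)] $H_k\in\F_k$.
\item[(b)] If $K\in\F_k$ contains $H_{k+1}$, then it contains $H_k$.
\item[(c)] If $K\in\F_k$ and $K'$ is open, then $gK'g^{-1}\in\F_k$ for some $g\in K$.
\end{description}
Let $\mathcal B$ be the set of subgroups that contain $H_{k+1}$ but not $H_k$. It is finite by (O2). We define connected subgroups $H_k=J_0\ge J_1\ge\cdots$, none of which is contained in a member of $\mathcal B$.

Given $J_i$, put $D=(J_i\cap H_i)^\circ$. For $B\in\mathcal B$, the group $B'=B\cap J_i$ is a proper open subgroup of $J_i$, so it has infinite index in $J_i$. For $g\in J_i$, we have $gDg^{-1}\le B$ iff $D$ fixes the coset $g^{-1}B'$. By (O1), the elements $g$ with this property form finitely many right cosets of $B'$. By Neumann's lemma~\cite{Neumann}, no group is a finite union of cosets of subgroups of infinite index. So there is some $g_i\in J_i$ such that $J_{i+1}=g_iDg_i^{-1}$ is contained in no member of $\mathcal B$.

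Let $\F_k$ consist of the subgroups that contain some $J_i$. Then (a) and (b) hold by construction. For (c), choose $i$ so large that $J_i\le K$ and $H_i\le K'$. Then $g_i\in K$ and $J_{i+1}\le g_iK'g_i^{-1}$.

\step{The functor}
For an element $x$ with stabilizer $G_x$, put
\[
\s(x)=\{k\in\N\mid G_x\notin\F_k\}.
\]
This set is finite by (a), since $G_x$ contains $H_k$ for almost all $k$. Equivariant maps can only enlarge stabilizers, so we obtain a concrete functor $V$.

We have $\s(x)\subseteq S$ iff $G_x$ lies in $\mathcal G_S=\bigcap_{k\notin S}\F_k$. Let $S\subseteq\{0,\dots,n-1\}$. Every $K\in\mathcal G_S$ contains some $H_j$ with $j\ge n$, and repeated use of (b) shows that it contains $H_n$. By (O2), the set $\mathcal G_S$ is finite. It contains $G$ and is closed under overgroups and finite intersections. So it consists of the overgroups of a single open subgroup $K_S$. Thus $G/K_S$ represents \eqref{eqRep}, and $V$ has a left adjoint.

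For the descent property, let $q\colon Y\to Q$ be a surjection such that $Vq$ has least preimages. Let $x=q(y)$ and $k\notin\s(x)$. By (c), there is some $g\in G_x$ with $G_{gy}=gG_yg^{-1}\in\F_k$. So $gy$ is a preimage of $x$ with $k\notin\s(gy)$. Hence the least support in the fibre over $x$ is $\s(x)$, and $V$ is monadic by Proposition~\ref{propConcrete}.

Finally, any concrete monadic functor comes from a scaffold whose objects have one generator each, as shown in the proof of Proposition~\ref{propConcrete}. These objects are fp by Proposition~\ref{propNoether}, so the monad is finitary by Lemma~\ref{lemW}. \qed

\subsection*{Details for Example~\ref{exOligo}}
The group $G$ of bit-vector atoms is oligomorphic, because the orbit of a tuple is determined by its linear dependencies. Let $D\le A$ be a finite subspace, and let $N$ be an open normal subgroup of $G_{(D)}$. We show that $N=G_{(D)}$.

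Choose a finite subspace $D'=D\oplus Z$ with $G_{(D')}\le N$. Given $h\in G_{(D)}$, choose $g\in G_{(D)}$ such that $g[Z]$ meets $D'+h[D']$ only in $0$. The linear map on $D'\oplus g[Z]$ that equals $h$ on $D'$ and the identity on $g[Z]$ is injective. So it extends to some $n\in G$. Then $n\in gG_{(D')}g^{-1}\le N$ and $n^{-1}h\in G_{(D')}\le N$, whence $h\in N$.

It follows that $G_{(D)}$ has no proper open subgroup of finite index. Now let $H$ be open, say $G_{(D)}\le H$. Then every open subgroup of finite index in $H$ contains $G_{(D)}$. By (O2), there are only finitely many such subgroups, and their intersection is the least one. \qed

\end{document}
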